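\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sn}{\widetilde{S}_n}
\newcommand{\znz}{\bZ/n\bZ}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Cylindric Schur positivity for all partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that cylindric skew Schur functions expand positively in cylindric Schur functions, with Gromov--Witten invariants of a Grassmannian as coefficients. We extend this to every partial flag variety of type $A$, in equivariant quantum cohomology and in equivariant quantum $K$-theory, using tableaux on colored cylindric shapes. In cohomology, the shapes with at most $r$ colors account for exactly the affine permutations with no decreasing subsequence of length $r+1$, so every affine Stanley symmetric function is covered. We also give a tableau formula for all double affine Stanley symmetric functions, which Lee asked for in the $321$-avoiding case.
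\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite{Pos} described the quantum cohomology of a Grassmannian by means of Young tableaux drawn on a cylinder. McNamara \cite{McN} conjectured that their generating functions, the cylindric skew Schur functions, are non-negative combinations of the non-skew ones. Lee \cite{Lee} proved this and showed that all the coefficients are $3$-point Gromov--Witten invariants. Other proofs were found by Korff and Palazzo \cite{KP} and by Dobner \cite{Dob}.

Cylindric skew Schur functions are the affine Stanley symmetric functions of $321$-avoiding affine permutations \cite{Lam06}. One would like a version of Lee's theorem without this restriction, for flag varieties other than Grassmannians. Lee also raised the problem of an equivariant version, and noted that no tableau formula was known for the double affine Stanley symmetric functions of Lam and Shimozono \cite{LS13}.

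In this paper we treat these problems together, and include $K$-theory. We introduce cylindric shapes with $r$ colors, the usual ones being those with two. The coefficients expressing skew functions in terms of non-skew ones are the structure constants of the equivariant quantum cohomology, or equivariant quantum $K$-theory, of a flag variety with $r$ parts. Every structure constant arises in this way. (See Theorem \ref{main}.) The tableau formula is Theorem \ref{double}.

For the proof we observe that the operator which adds one letter to a tableau is the Lagrange interpolation of $n$ commuting translations. We combine this with the ``quantum equals affine'' theorem of Peterson, proved by Lam and Shimozono \cite{LS10}, and its $K$-theoretic version \cite{LLMS,Kato,CL}. The last step, comparing two expansions of a Cauchy kernel in a commutative algebra, follows the pattern of \cite{Lam08,Lee,KP}.

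For Grassmannians, closely related equivariant and $K$-theoretic transfer matrices were studied by Gorbounov and Korff \cite{GK}. Weighted cylindric pipe dreams for bounded affine permutations appear in \cite{FGSX}, and a different formula for equivariant affine Schubert classes is in \cite{LLS}.

Our theorem falls short of a counting rule for the coefficients. It identifies them, and their positivity then comes from geometry. For ordinary Schubert structure constants of type $A$, a rule in $\#\mathrm{P}$ was recently found by Hodges and Yin \cite{HY}.

Section 2 defines colored cylindric tableaux and states the main theorem. Section 3 constructs the transfer operator and proves the tableau formula. Section 4 proves the main theorem. Section 5 applies it to arbitrary affine permutations.

\section{Colored cylindric skew Schur functions}

Fix $n\ge2$. Let $\sn$ be the group of bijections $w:\bZ\to\bZ$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. It is generated by the $s_p$, $p\in\znz$, where $s_p$ exchanges $p+kn$ and $p+1+kn$ for all $k$. An element $u$ is \emph{Grassmannian} if $u(1)<\dots<u(n)$. We write $\sn^0$ for the set of these.

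Let $\bn=(n_1,\dots,n_r)$ be a composition of $n$ into positive parts. Cut $\{1,\dots,n\}$ into consecutive intervals $B_1,\dots,B_r$ of these sizes. The \emph{color} of an integer $i\in B_c+n\bZ$ is $\chi(i)=c$.

We picture $w\in\sn$ as placing particle $i$, of color $\chi(i)$, on site $w(i)$. The color on site $p$ is $w_p=\chi(w^{-1}(p))$, and $w_1\cdots w_n$ is the \emph{word} of $w$. Write $w(i)=z(i)+n\gamma_i$ for $1\le i\le n$, with $z\in S_n$. Let $v(w)$ be the shortest element of the coset $z(S_{n_1}\times\dots\times S_{n_r})$. It carries the same information as the word. The \emph{degree} $d(w)\in\bZ^{r-1}$ is given by
$$d(w)_c=\sum_{i\in B_1\cup\dots\cup B_c}\gamma_i .$$

A \emph{colored cylindric partition} is an element $\lambda\in\sn$ which is increasing on each set $\chi^{-1}(c)$. Let $\cP$ be the set of these, let $\cP^+=\cP\cap\sn^0$, and denote the identity by $\emptyset$.

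There is exactly one $\lambda\in\cP$ with any given word and degree. Indeed, once the word is fixed, the only freedom is to slide the particles of each color $c$ along the sites of color $c$. Sliding by one place changes $\sum_{i\in B_c}\gamma_i$ by one, and the only constraint is $\sum_i\gamma_i=0$. For $w\in\sn$ let $\overline w\in\cP$ have the word and degree of $w$. For $e\in\bZ^{r-1}$ let $\lambda[e]\in\cP$ have the word of $\lambda$ and degree $d(\lambda)+e$.

Left multiplication by $s_p$ changes the degree only when $p=0$, and then by an amount determined by $w_0$ and $w_1$. Therefore
\begin{equation}\label{change}
\begin{gathered}
d(s_pw)-d(w)\text{ depends only on }p,\ w_p,\ w_{p+1},\\
\text{and it vanishes if }w_p=w_{p+1}.
\end{gathered}
\end{equation}

If $\lambda\in\cP$ and $\lambda_p>\lambda_{p+1}$, then $s_p\lambda\in\cP$. We say that it is obtained by \emph{adding a box on diagonal $p$}. We call $\lambda/\mu$ a \emph{shape} if $\lambda$ is obtained from $\mu$ by adding finitely many boxes. For $r=2$, the two colors are the horizontal and vertical steps of a lattice path on a cylinder, and these are the cylindric shapes of \cite{Pos,Lee}.

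We treat cohomology ($\eps=0$) and $K$-theory ($\eps=1$) together. Take variables $a_i$, $i\in\znz$, and use the following notation.
$$
\begin{array}{c|c|c|c}
 & R & [x|a] & \text{simple roots}\\ \hline
\eps=0 & \bZ[a_1,\dots,a_n] & x-a & \alpha_i=a_i-a_{i+1}\\
\eps=1 & \bZ[a_1^{\pm1},\dots,a_n^{\pm1}] & 1-x/a & e^{\alpha_i}=a_{i+1}/a_i
\end{array}
$$
Define operators on the free abelian group with basis $\cP$ by
$$U_p\lambda=\begin{cases}s_p\lambda&\text{if }\lambda_p>\lambda_{p+1},\\ \eps\lambda&\text{otherwise.}\end{cases}$$
For $J\subsetneq\znz$, let $d_J$ be the cyclically decreasing element: the product of the $s_p$, $p\in J$, with $s_{p+1}$ to the left of $s_p$ whenever both occur. Let $U_J$ be the corresponding product of the $U_p$. Throughout, the number $N$ of variables $x_k$ is a multiple of $n$.

\begin{definition}
For $\lambda,\mu\in\cP$, a \emph{tableau} from $\mu$ to $\lambda$ is a sequence $(J_1,\dots,J_N)$ of proper subsets of $\znz$ with $U_{J_N}\cdots U_{J_1}\mu=\lambda$. The \emph{colored cylindric skew Schur function} is
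$$s_{\lambda/\mu}=\sum_{(J_1,\dots,J_N)}\ \prod_{k=1}^N\ \prod_{p\in J_k}[x_k|a_{p+k}]\prod_{p\notin J_k}\bigl(1-\eps[x_k|a_{p+k}]\bigr),$$
summed over these tableaux. It is zero unless $\lambda/\mu$ is a shape.
\end{definition}

For $r=2$ and $\eps=0$, each $U_{J_k}$ adds a horizontal strip. The definition then becomes
\begin{equation}\label{twocolor}
s_{\lambda/\mu}=\sum_T\prod_{b}\bigl(x_{T(b)}-a_{T(b)+c(b)}\bigr),
\end{equation}
where $T$ runs over cylindric semistandard tableaux, $b$ runs over boxes, and $c(b)$ is the diagonal of $b$.

Let $Fl(\bn)$ be the variety of flags $0=V_0\subset\dots\subset V_r=\mathbb C^n$ with $\dim V_c/V_{c-1}=n_c$. Let $Q$ be its torus-equivariant small quantum cohomology ring if $\eps=0$, and its equivariant quantum $K$-ring if $\eps=1$, with $q_1,\dots,q_{r-1}$ inverted. Let $\sigma^v$ be the class of the opposite Schubert variety of codimension $\ell(v)$, or of its structure sheaf. We normalize the torus weights so that $\sigma^{s_i}$ restricts to $\alpha_i$, respectively $1-e^{-\alpha_i}$, at the point $s_i$. Write
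$$\sigma^u\sigma^v=\sum_{w,d}C^{w,d}_{u,v}\,q^d\sigma^w .$$
For $\eps=0$ the $C^{w,d}_{u,v}\in R$ are the equivariant $3$-point Gromov--Witten invariants. For $\lambda\in\cP$ put $\sigma_\lambda=q^{d(\lambda)}\sigma^{v(\lambda)}$. Then
$$\sigma_\mu\sigma_\nu=\sum_{\lambda\in\cP}C^\lambda_{\mu\nu}\sigma_\lambda,\qquad C^\lambda_{\mu\nu}=C^{v(\lambda),\,d(\lambda)-d(\mu)-d(\nu)}_{v(\mu),v(\nu)} .$$

\begin{thm}\label{main}
Let $\bn$ be any composition of $n$, and let $\eps\in\{0,1\}$.
\begin{enumerate}
\item For all $\lambda,\mu\in\cP$ the polynomial $s_{\lambda/\mu}$ is symmetric in $x_1,\dots,x_N$, and
$$s_{\lambda/\mu}=\sum_{\nu\in\cP^+}C^\lambda_{\mu\nu}\,s_{\nu/\emptyset}.$$
\item These identities, taken for all $N$, determine the coefficients. Every structure constant $C^{w,d}_{u,v}$ of $Q$ is one of them.
\item The coefficient of $s_{\nu/\emptyset}$ in $s_{\lambda/\mu}$ equals that of $s_{\nu[e]/\emptyset}$ in $s_{\lambda[e]/\mu}$ whenever $\nu,\nu[e]\in\cP^+$.
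\end{enumerate}
\end{thm}

For each $N$, only finitely many $s_{\nu/\emptyset}$ are nonzero. When $\eps=0$ the coefficients lie in $\bZ_{\ge0}[\alpha_1,\dots,\alpha_{n-1}]$, by Mihalcea's theorem on equivariant Gromov--Witten invariants \cite{Mih}. When $\eps=1$ they inherit the alternating signs recently established in \cite{QKpos}.

Taking $r=2$, $\eps=0$ and $a=0$ recovers the positivity and the stability in \cite[Theorem 1]{Lee}. Our labelling of Schubert classes follows Peterson and differs from the one used there.

\section{Double affine Stanley symmetric functions}

\subsection{The affine nilHecke ring}

Let $\bK$ be the fraction field of $R$, and let $\pi(i)=i+1$. The group generated by $\sn$ and $\pi$ acts on $\bK$ by $w\cdot a_i=a_{w(i)}$. Let $\bA$ be the twisted group algebra over $\bK$, in which $wf=(w\cdot f)w$. Define $D_p\in\bA$ by
\begin{equation}\label{sD}
s_p=\bigl(1-\eps[a_{p+1}|a_p]\bigr)+[a_{p+1}|a_p]\,D_p .
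\end{equation}
These are the divided difference operators for $\eps=0$ and the Demazure operators for $\eps=1$. They satisfy the braid relations, $D_p^2=\eps D_p$, and $\pi D_p=D_{p+1}\pi$. So $D_w$ is defined for $w\in\sn$ through any reduced word. The $D_w$ form a basis of the left $\bK$-span of $\sn$, triangular with respect to the Bruhat order \cite{KK}. We abbreviate $D_{d_J}$ to $D_J$.

For $\gamma\in\bZ^n$ let $t_\gamma$ be the translation given by $t_\gamma(i)=i+n\gamma_i$ for $1\le i\le n$. Let $\tau_j$ be the translation by the $j$-th unit vector. Translations commute with each other and with $\bK$, and $\tau_1\cdots\tau_n=\pi^n$.

\subsection{The transfer operator}

For a central variable $x$, put
$$\wt_J(x)=\prod_{l\in J}[x|a_l]\prod_{l\notin J}\bigl(1-\eps[x|a_l]\bigr),\qquad \cT(x)=\sum_{J\subsetneq\znz}\wt_J(x)\,D_J\,\pi .$$

\begin{lemma}\label{interp}
We have
$$\cT(x)=\sum_{j=1}^n\Bigl(\frac{x}{a_j}\Bigr)^{\eps}\prod_{l\ne j}\frac{x-a_l}{a_j-a_l}\ \tau_j .$$
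In particular, $\cT(x)$ commutes with $\bK$ and with $\cT(y)$.
\end{lemma}

\begin{proof}
Since $J$ is a proper subset, $x^{-\eps}\wt_J(x)$ is a polynomial of degree at most $n-1$. By Lagrange interpolation it suffices to prove $\cT(a_j)=\tau_j$.

Evaluating on integers gives
$$\tau_j=s_{j+n-1}\cdots s_{j+2}s_{j+1}\,\pi .$$
For a group element $g$ and $b,c\in\bK$ we have $g(b+cD_l)=(g\cdot b)g+(g\cdot c)gD_l$. We use this to substitute \eqref{sD} for each factor $s_l$, starting from the right. The prefix of $s_l$ is $g=s_{j+n-1}\cdots s_{l+1}$. It fixes $l$ and sends $l+1$ to $j+n$, so $g\cdot[a_{l+1}|a_l]=[a_j|a_l]$. Hence
$$\tau_j=\sum_{J\not\ni j}\ \prod_{l\in J}[a_j|a_l]\prod_{l\notin J,\ l\ne j}\bigl(1-\eps[a_j|a_l]\bigr)\,D_J\,\pi .$$
Because $[a_j|a_j]=0$, this is $\cT(a_j)$.
\end{proof}

Set $\Theta_N=\cT(x_N)\cdots\cT(x_1)\pi^{-N}$.

\begin{lemma}\label{theta}
The element $\Theta_N$ is symmetric in $x_1,\dots,x_N$, and it is a $\bK[x_1,\dots,x_N]$-linear combination of translations in $\sn$. Substituting $x_k=a_{j_k}$ gives $t_\gamma$, where $\gamma_j=\#\{k\mid j_k=j\}-N/n$. Moreover,
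\begin{equation}\label{expand}
\Theta_N=\sum_{J_1,\dots,J_N}\ \prod_{k=1}^N\wt_{J_k+k}(x_k)\ D_{J_N}\cdots D_{J_1}.
\end{equation}
\end{lemma}

\begin{proof}
The first three claims follow from Lemma \ref{interp} and $\pi^N=(\tau_1\cdots\tau_n)^{N/n}$.

The product $\cT(x_N)\cdots\cT(x_2)$ commutes with $\bK$. So the coefficients of $\cT(x_1)$ can be moved to the far left without change. By induction,
$$\cT(x_N)\cdots\cT(x_1)=\sum_{I_1,\dots,I_N}\ \prod_k\wt_{I_k}(x_k)\ D_{I_N}\pi\cdots D_{I_1}\pi .$$
Moving all the factors $\pi$ to the right replaces $I_k$ by $J_k=I_k+N-k$. As $n$ divides $N$, we have $I_k=J_k+k$.
\end{proof}

Let $\eps=0$ for the rest of this section. For $v\in\sn$, the coefficient of $D_w$ in $v$ is $(-1)^{\ell(w)}\xi^w(v)$. Here $\xi^w(v)$ is the restriction to $v$ of the equivariant Schubert class of $w$ in the affine flag variety \cite{KK}. The restriction of $\xi^w$ to translations is an equivariant cohomology class of the affine Grassmannian. Up to sign conventions, this is the class represented by the double affine Stanley symmetric function of $w$ \cite{LS13}.

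\begin{thm}\label{double}
For any $w\in\sn$ let
$$F_w(x|a)=\sum\ \prod_{k=1}^N\prod_{p\in J_k}(x_k-a_{p+k}),$$
summed over the factorizations $w=d_{J_N}\cdots d_{J_1}$ with $\sum_k|J_k|=\ell(w)$. This polynomial is symmetric in $x$. It is unchanged if $n$ further variables are appended and set equal to $a_1,\dots,a_n$. With $\gamma$ as in Lemma \ref{theta},
$$F_w(a_{j_1},\dots,a_{j_N}|a)=(-1)^{\ell(w)}\xi^w(t_\gamma).$$
Thus $F_w(x|a)$ represents the double affine Stanley symmetric function of $w$. At $a=0$ it is the affine Stanley symmetric function in $N$ variables.
\end{thm}

\begin{proof}
For $\eps=0$, a product of the $D_p$ vanishes unless its word is reduced. So \eqref{expand} says that $F_w(x|a)$ is the coefficient of $D_w$ in $\Theta_N$. The claims follow from Lemma \ref{theta} and $\cT(a_1)\cdots\cT(a_n)=\pi^n$. At $a=0$ the formula is the definition in \cite{Lam06}, with the variables in reverse order.
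\end{proof}

\section{Combinatorics on colored cylindric partitions}

Let $M$ be the $\bK$-vector space with basis $\sn/S_n$. The group $\sn$ acts on it semilinearly, so the $D_p$ act too. Write $\mathbf 1$ for the identity coset. By \eqref{sD}, $D_i\mathbf 1=\eps\mathbf 1$ for $i\ne0$. The vectors $\xi_u=D_u\mathbf 1$, $u\in\sn^0$, form a basis by triangularity.

Each coset contains exactly one translation. Hence $M$ is a commutative $\bK$-algebra under $(t_\gamma\mathbf 1)(t_\delta\mathbf 1)=t_{\gamma+\delta}\mathbf 1$. For a linear combination $P$ of translations in $\sn$ and any $m\in M$, we have
\begin{equation}\label{mult}
Pm=(P\mathbf 1)\,m .
\end{equation}
The algebra $M$ is the equivariant homology, or $K$-homology, of the affine Grassmannian with scalars extended to $\bK$. The $\xi_u$ are the classes of the Schubert varieties, or of their structure sheaves \cite{Lam08,LLMS}. We use the following theorem, written here in our notation.

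\begin{thm}[{\cite[Theorem 10.21]{LS10} for $\eps=0$; \cite{Kato,CL} for $\eps=1$}]\label{peterson}
The $\bK$-linear map $\Phi:M\to Q\otimes_R\bK$ given on $u\in\sn^0$ by
$$\Phi(\xi_u)=\begin{cases}\sigma_u&\text{if }u\in\cP,\\ \eps\,\sigma_{\overline u}&\text{otherwise}\end{cases}$$
is a ring homomorphism.
\end{thm}

In the notation of \cite{LS10}, the set $\cP$ is $(W^P)_{\mathrm{af}}$.

Identify $\lambda\in\cP$ with $\sigma_\lambda$, so that the $U_p$ act on integer combinations of the $\sigma_\lambda$. The next lemma shows that $\Phi$ turns $D_p$ into the operator adding a box.

\begin{lemma}\label{intertwine}
For $u\in\sn^0$ and $p\in\znz$, the vector $D_p\xi_u$ is a basis vector or zero, and $\Phi(D_p\xi_u)=U_p\Phi(\xi_u)$.
\end{lemma}

\begin{proof}
Write $u^{-1}(p)=i+kn$ and $u^{-1}(p+1)=j+ln$ with $1\le i,j\le n$. Then $i\ne j$ and
$$u(j)-u(i)=1-(l-k)n .$$

Suppose $i>j$. The left side is negative, so $l>k$. Therefore $\ell(s_pu)>\ell(u)$. The two exchanged particles lie in different intervals $\{tn+1,\dots,tn+n\}$, so $s_pu$ is Grassmannian. Thus $D_p\xi_u=\xi_{s_pu}$.

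Suppose $i<j$. The left side is positive, so $l\le k$. If $l<k$, then $\ell(s_pu)<\ell(u)$ and $D_pD_u=\eps D_u$. If $l=k$, then $u(j)=u(i)+1$, which forces $j=i+1$. In that case $s_pu=us_i$ and $D_pD_u=D_uD_i$. Either way $D_p\xi_u=\eps\xi_u$.

Now compare the colors $u_p=\chi(i)$ and $u_{p+1}=\chi(j)$.
\begin{itemize}
\item If $u_p>u_{p+1}$, then $i>j$. By \eqref{change}, $\overline{s_pu}=s_p\overline u$. Only particles of different colors are exchanged, so $s_pu\in\cP$ if and only if $u\in\cP$. Hence $\Phi(\xi_{s_pu})=U_p\Phi(\xi_u)$.
\item If $u_p<u_{p+1}$, then $i<j$, and both sides equal $\eps\Phi(\xi_u)$.
\item If $u_p=u_{p+1}$, the right side is $\eps\Phi(\xi_u)$. So is the left side when $i<j$. When $i>j$, the element $s_pu$ inverts two particles of the same color, so it is not in $\cP$. By \eqref{change}, $\overline{s_pu}=\overline u$. Hence $\Phi(\xi_{s_pu})=\eps\sigma_{\overline u}=\eps\Phi(\xi_u)$.\qedhere
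\end{itemize}
\end{proof}

The first case of the proof also shows that adding a box to an element of $\cP^+$ gives an element of $\cP^+$. So $s_{\nu/\emptyset}=0$ unless $\nu\in\cP^+$.

\begin{lemma}\label{shift}
For $\lambda,\mu\in\cP$ and $e\in\bZ^{r-1}$ we have $s_{\lambda[e]/\mu[e]}=s_{\lambda/\mu}$. For each $\mu\in\cP$ there is an $e$ with $\mu[e]\in\cP^+$.
\end{lemma}

\begin{proof}
By \eqref{change}, the map $\lambda\mapsto\lambda[e]$ commutes with every $U_p$. So the two functions are sums over the same tableaux.

For the second claim, choose integers $k_1<\dots<k_r$ with $\sum_c n_ck_c=0$. Move each particle of color $c$ by $mnk_c$ sites. The result lies in $\cP$ and has the same word as $\mu$. It is Grassmannian for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Replacing $(\lambda,\mu)$ by $(\lambda[e],\mu[e])$ changes neither $s_{\lambda/\mu}$ nor $C^\lambda_{\mu\nu}$. By Lemma \ref{shift} we may therefore assume $\mu\in\cP^+$, so that $\Phi(\xi_\mu)=\sigma_\mu$.

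In \eqref{expand} all scalars stand to the left of the operators. Applying Lemma \ref{intertwine} to one factor $D_p$ at a time gives
\begin{equation}\label{gen}
\Phi(\Theta_N\xi_\mu)=\sum_{\lambda\in\cP}s_{\lambda/\mu}\,\sigma_\lambda .
\end{equation}
The $\sigma_\lambda$ are linearly independent and $\Theta_N$ is symmetric, so each $s_{\lambda/\mu}$ is symmetric. By Lemma \ref{theta} and \eqref{mult}, we have $\Theta_N\xi_\mu=(\Theta_N\mathbf 1)\xi_\mu$. Theorem \ref{peterson}, together with \eqref{gen} for $\mu$ and for $\emptyset$, yields
$$\sum_{\lambda\in\cP}s_{\lambda/\mu}\,\sigma_\lambda=\sum_{\nu\in\cP^+}s_{\nu/\emptyset}\,\sigma_\nu\sigma_\mu .$$
Comparing coefficients of $\sigma_\lambda$ proves the expansion.

(2) Suppose that $c_\nu\in\bK$, $\nu\in\cP^+$, satisfy $\sum_\nu c_\nu s_{\nu/\emptyset}=0$ for all $N$. Let $\varphi$ be the linear functional on the span of the $\sigma_\nu$ which takes the value $c_\nu$ for $\nu\in\cP^+$ and $0$ otherwise. By \eqref{gen}, $\varphi\Phi(\Theta_N\mathbf 1)=0$. By Lemma \ref{theta}, every translation in $\sn$ is a specialization of some $\Theta_N$. So $\varphi\Phi$ vanishes on $M$, and $c_\nu=\varphi\Phi(\xi_\nu)=0$.

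Given $u,v,w,d$, choose $\mu\in\cP$ with $v(\mu)=u$. By Lemma \ref{shift} choose $\nu\in\cP^+$ with $v(\nu)=v$. Let $\lambda$ have $v(\lambda)=w$ and degree $d+d(\mu)+d(\nu)$. Then $C^\lambda_{\mu\nu}=C^{w,d}_{u,v}$.

(3) Both coefficients equal $C^{v(\lambda),\,d(\lambda)-d(\mu)-d(\nu)}_{v(\mu),v(\nu)}$.
\end{proof}

\section{Expansion of arbitrary affine Stanley symmetric functions}

In this section $\eps=0$. A \emph{decreasing subsequence} of $w\in\sn$ is a sequence of integers $p_1<\dots<p_m$ with $w(p_1)>\dots>w(p_m)$. Its terms are distinct modulo $n$. Let $\rho(w)\le n$ be the greatest length of one. Thus $w$ is $321$-avoiding when $\rho(w)\le2$.

\begin{proposition}\label{allw}
If $\lambda/\mu$ is a shape with $r$ colors and $w=\lambda\mu^{-1}$, then $s_{\lambda/\mu}=F_w(x|a)$ and $\rho(w)\le r$. Conversely, every $w\in\sn$ equals $\lambda\mu^{-1}$ for a shape with $\rho(w)$ colors.
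\end{proposition}

\begin{proof}
Apply a word in the $s_p$ to the particles of $\mu$, one letter at a time. The word is reduced if and only if no two particles are exchanged twice. In that case the exchanged pairs are those whose initial sites form an inversion of the product.

When a box is added, the particle of greater color moves to the right. So a sequence of boxes leading from $\mu$ to $\lambda$ is a reduced word of $w$, and
\begin{equation}\label{inv}
p<p'\text{ and }w(p)>w(p')\quad\Longrightarrow\quad\mu_p>\mu_{p'} .
\end{equation}
Conversely, if $w$ and $\mu$ satisfy \eqref{inv}, then each letter of each reduced word of $w$ adds a box. Hence the tableaux from $\mu$ to $\lambda$ are exactly the factorizations in Theorem \ref{double}. Also, \eqref{inv} gives $\rho(w)\le r$.

Given any $w$, let $h(p)$ be the greatest length of a decreasing subsequence starting at $p$. The function $h$ is $n$-periodic and takes all the values $1,\dots,\rho(w)$. Let $n_c$ be the number of $p\in\{1,\dots,n\}$ with $h(p)=c$, and let $\mu\in\cP$ have word $h(1)\cdots h(n)$. Then \eqref{inv} holds, so $w\mu/\mu$ is a shape.
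\end{proof}

In particular, \eqref{twocolor} is the tableau formula for $321$-avoiding $w$ requested in \cite{Lee}.

Each $\nu\in\cP^+$ satisfies \eqref{inv} with $w=\nu$ and $\mu=\emptyset$. Indeed, let $i+kn<j+ln$ be an inversion, with $1\le i,j\le n$. Since $\nu$ is Grassmannian, $i>j$. Since $\nu\in\cP$, the colors of $i$ and $j$ differ. Thus $s_{\nu/\emptyset}=F_\nu(x|a)$.

For $\bn=(1,\dots,1)$ we have $\cP^+=\sn^0$. So Theorem \ref{main}(2) shows that the $F_u(x|a)$, $u\in\sn^0$, are linearly independent when all $N$ are taken together. By Proposition \ref{allw} and Theorem \ref{main}(1), there is then a unique expansion
$$F_w(x|a)=\sum_{u\in\sn^0}c^w_u(a)\,F_u(x|a).$$
At $a=0$ it is the affine Schur expansion of the affine Stanley symmetric function.

\begin{corollary}\label{cor}
Let $w\in\sn$, and let $\lambda/\mu$ be any shape, for any $\bn$, with $\lambda\mu^{-1}=w$.
\begin{enumerate}
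\item We have $c^w_u(a)=C^\lambda_{\mu u}$ for $u\in\cP^+$, and $c^w_u(a)=0$ otherwise.
\item All nonzero coefficients of $F_w(x|a)$ are equivariant Gromov--Witten invariants of a single flag variety with $\rho(w)$ parts.
\item If $c^w_u(a)\ne0$, then $\rho(u)\le\rho(w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{main}(1), rewritten using Proposition \ref{allw}. Apply it to a shape with $\rho(w)$ colors to get (2). For that shape, each $u\in\cP^+$ is increasing on each of $\rho(w)$ color classes. This gives (3).
\end{proof}

For $\rho(w)=2$ and $a=0$, part (3) is Lee's result that the expansion preserves $321$-avoidance. Part (1) also compares different flag varieties. Each nonzero invariant $C^\lambda_{\mu\nu}$ of $Fl(\bn)$ with $\nu\in\cP^+$ equals an invariant of a flag variety with only $\rho(\lambda\mu^{-1})$ parts. When this number is two, the invariant is computed by Buch's equivariant puzzle rule \cite{Buch}.

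\begin{example}
Let $\bn=(1,1)$ and $N=2$. Then
\begin{align*}
F_{s_0}&=(x_1-a_1)+(x_2-a_2),\\
F_{s_1s_0}&=(x_1-a_1)(x_2-a_1),\\
F_{s_0s_1}&=(x_1-a_2)(x_2-a_2)=F_{s_1s_0}+(a_1-a_2)F_{s_0}.
\end{align*}
The last coefficient is the equivariant term of $\sigma^{s_1}\sigma^{s_1}=q+\alpha_1\sigma^{s_1}$ on $\mathbb P^1$.
\end{example}

\begin{example}
Let $\bn=(1,1,1)$, $a=0$ and $w=s_1s_2s_1$, which needs three colors. Take $\mu$ with word $321$. Then $\lambda=w\mu$ has word $123$ and the same degree as $\mu$. The Grassmannian elements of length three are $s_2s_1s_0$ and $s_1s_2s_0$. Their words are $213$ and $132$, and both have degree $(-1,-1)$. The expansion is
$$F_w=m_{21}+2m_{111}=F_{s_2s_1s_0}+F_{s_1s_2s_0}.$$
It records that $q_1q_2\sigma^{\mathrm{id}}$ has coefficient one in both $\sigma^{321}\sigma^{213}$ and $\sigma^{321}\sigma^{132}$.
\end{example}

\section{Concluding remark}

For $\eps=1$ and real parameters $0<x\le\min_i a_i$, the weights $\wt_J(x)$ are non-negative, with sum $1-\prod_l(1-x/a_l)$. After normalizing, $s_{\lambda/\mu}$ is a transition probability of an exclusion process with $r$ species on a ring. The degree records the currents. Theorem \ref{main} then expresses the law of the process from any initial condition through its law from the sorted one, with quantum $K$-theoretic coefficients. It would be interesting to have a probabilistic proof of this.

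We have not found a bijective proof of Theorem \ref{main}. For $\eps=0$ and $a=0$, such a proof would be a rectification procedure for colored cylindric tableaux.

\end{document}
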